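\documentclass{amsart}
\usepackage{amssymb}

\title{The Verlinde ring of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\modmod}{/\!/}
\DeclareMathOperator{\vol}{vol}
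\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Cl}{C\ell}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

The group law of a compact Lie group $G$ gives a product on the
equivariant $K$-theory of $G$ acting on itself by conjugation. This
product is well understood at two extremes. For finite $G$ it is
diagonalized by Lusztig's non-abelian Fourier transform~\cite{Lus,DPR}.
For simply connected $G$, once the $K$-theory is twisted, it is the
fusion product of the loop group, and is diagonalized by the
Kac--Peterson matrix~\cite{KP,Ver}. In both cases the matrix belongs to
a representation of $SL_2(\Z)$. In this paper we determine the product
for every compact Lie group, and find the same picture throughout.

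For a non-degenerate primitive twisting $\tau$ we call
\[
\cV=\cV(G)=K_G^{\tau+\fg}(G),
\]
with its Pontryagin product, the \emph{Verlinde ring}. The main
computation of Freed, Hopkins and Teleman in~\cite{FHT1} concerns
connected groups with torsion free $\pi_1$. It identifies $\cV$ with the
quotient of $R(G)$ by the ideal of characters vanishing on finitely many
\emph{Verlinde conjugacy classes}. The hypothesis on $G$ says exactly
that all centralizers are connected. Without it $\cV$ is still known as
an $R(G)$-module~\cite{FHT3}, but $R(G)$ need not generate, and the
product cannot be read off from the module. Our first result says that
the missing part of the ring comes from the components of the
centralizers.

\begin{thm}\label{thm:A}
Let $G$ be any compact Lie group, and $\tau$ any non-degenerate twisting,
graded or not, which is transgressed from $BG$. Then
$K_G^{\tau+\fg+1}(G)=0$, and there is an isomorphism of $R(G)$-algebras
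\[
\cV\otimes\C\approx\prod_{[t]}\operatorname{Center}(\cE_t).
\]
The product runs over the Verlinde conjugacy classes, $\cE_t$ is a
$\Z/2$-graded twisted group algebra of $\pi_0Z(t)$, and the center is
taken in the graded sense. In particular $\cV$ is reduced, and the kernel
of $R(G)\to\cV$ is the ideal of characters vanishing on the Verlinde
classes.
\end{thm}

The terms are defined in \S\ref{sec:notation} and
\S\ref{sec:verlinde-classes}. The ring $\cV$ has a distinguished basis,
given by the irreducible representations of the twisted loop groups of
$G$. To find its structure constants one must evaluate the characters of
$\cV$ on this basis. We do so for the twistings $\tau=\check h+k$
attached to ordinary levels $k\in H^4(BG;\Z)$, where $\check h$ is the
dual Coxeter twisting. The result is a Verlinde formula with no
hypothesis on the group and no positivity hypothesis on the level.

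\begin{thm}\label{thm:B}
Let $G$ be any compact Lie group, and $k\in H^4(BG;\Z)$ a level for which
$\check h+k$ is non-degenerate. There are operators $\sS$ and $\sT$ on
$\cV\otimes\C$, unitary in the distinguished basis, such that $\sT$ is
diagonal,
\[
(\sS\sT)^3=\sS^2,\qquad \sS^4=\pm1,
\]
and the rows of $\sS$ are non-zero multiples of the characters of $\cV$.
The structure constants of $\cV$ are therefore
\[
N_{ab}^c=\sum_m\frac{\sS_{ma}\,\sS_{mb}\,\overline{\sS_{mc}}}{\sS_{m1}},
\]
where $\sS_{m1}$ is the value of the $m^{\text{th}}$ row on the unit.
\end{thm}

The matrix $\sS$ is explicit. One may enlarge $G$, without changing the
basis, so that its adjoint representation is spin. A basis element $b$ is
then a conjugacy class together with a projective representation of its
centralizer. It has a normalized character $f_b(g,t)$, defined on
commuting pairs, and
\begin{equation}\label{eq:intro}
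\sS_{mb}=\sum_{[g,t]}\varepsilon(g,t)\,
\frac{\langle f_b(g,t),f_m(t,g)\rangle}{\vol Z(g,t)}.
\end{equation}
This is a finite sum over conjugacy classes of commuting pairs, and
$\varepsilon$ is an eighth root of unity. See~\eqref{eq:S} and
Proposition~\ref{prop:characters}.

Theorem~1 of~\cite{FHT1} asserts, for connected $G$, that the Pontryagin
product is the fusion product wherever the latter is defined. See
also~\cite{Freed} and the remark following Theorem~2 of~\cite{FHT3}. What
is proved in~\cite{FHT3} is that the isomorphism
$\Phi:R^k(LG)\to\cV$ is $R(G)$-linear, and this suffices when $R(G)$
generates. A fusion product is now available for every connected group at
every positive level, through the vertex operator algebra $V_{G,k}$ of
the chiral WZW model~\cite{Li,Hen}. Theorem~\ref{thm:B} gives the
comparison in this whole range.

\begin{thm}\label{thm:C}
Let $G$ be any connected compact Lie group, and let $k\in H^4(BG;\Z)$ be
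positive definite. Then $\Phi:R^k(LG)\to\cV$ takes the fusion product of
$V_{G,k}$ to the Pontryagin product.
\end{thm}

Localization was used to diagonalize the product in~\cite{FHTC}, for
groups with connected centralizers and for $SO(3)$. See
also~\cite{Mein}, and~\cite{TX} for the construction of the product in
general. Evans and Gannon~\cite{EG} proposed twisted $K$-theory as a
description of simple current extensions, and worked out the case of
$SO(3)$. For these extensions Fuchs, Schellekens and
Schweigert~\cite{FSS} proposed an $S$-matrix in terms of orbit Lie
algebras. For connected $G$, formula~\eqref{eq:intro} is a counterpart of
theirs in terms of commuting pairs.

The new point in our localization is that the twisted Pontryagin ring of
a torus is a Clifford algebra. Equivariant classes commute with this
algebra, and are therefore determined by their leading terms in ordinary
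homology. The resulting character formula is a Fourier transform on the
space of commuting pairs. In studying it we borrow the description of
that space by tori from~\cite{BFM}, and the comparison of real
polarizations from the geometric quantization of tori~\cite{Man}.

Two things are left open. For disconnected $G$ we do not compare $\cV$
with the fusion ring of an orbifold, or prove that its structure
constants can be made non-negative. For transgressed twistings not of the
form $\check h+k$ we prove only Theorem~\ref{thm:A}.

Section~\ref{sec:examples} contains examples, and
\S\ref{sec:levels} collects what we need about twistings.
Theorem~\ref{thm:A} is proved in \S\ref{sec:computation}.
Theorem~\ref{thm:B} is proved under a spin assumption in
\S\ref{sec:modular}, and in general in \S\ref{sec:general}.
Theorem~\ref{thm:C} is proved in \S\ref{sec:fusion}.

\section{The Verlinde ring by example}\label{sec:examples}
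\numberwithin{equation}{section}

These examples illustrate the statements, and are not used in the proofs.

\begin{eg}
Let $G$ be finite and $\tau=0$. Every class is a Verlinde class, and
$\cE_t$ is the group algebra of $Z(t)$. The isomorphism of
Theorem~\ref{thm:A} sends an equivariant bundle $W$ to the elements
$\sum_{g\in Z(t)}\tr(t|W_g)\,g$. The volume of $Z(g,t)$ is its order,
and~\eqref{eq:intro} is Lusztig's matrix.
\end{eg}

\begin{eg}
Let $G$ be simply connected. Each $Z(t)$ is a maximal torus, so
$\cE_t=\C$. The classes of commuting pairs with entries in two given
regular conjugacy classes are indexed by the Weyl group,
and~\eqref{eq:intro} is the alternating sum of Kac and Peterson.
\end{eg}

\begin{eg}
Let $G=SO(3)$, at its smallest positive level, which pulls back to level
$4$ on $SU(2)$. The Verlinde classes are the rotations through $\pi/3$
and $\pi$, with centralizers $SO(2)$ and $O(2)$. The image of $R(G)$ has
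rank $2$, while $\cV\otimes\C=\C\times\C^2$. Here $V_{G,k}$ is the level
one model of $SU(3)$, so Theorem~\ref{thm:C} gives
$\cV=\Z[x]/(x^3-1)$. The vector representation maps to $x+x^{-1}$.
\end{eg}

\begin{eg}
In Theorem~\ref{thm:A} ``transgressed'' cannot be weakened to
``primitive.'' Let $G=(\Z/2)^2$, and modify the primitive structure of
the zero twisting by the graded line of parity $a_1b_2$ at
$(a,b)\in G\times G$. In the resulting ring the classes of the two
generators of $G$ anticommute.
\end{eg}

\section{Levels and twistings}\label{sec:levels}

\subsection{Notation and assumptions}\label{sec:notation}

Throughout, $G$ is a compact Lie group with Lie algebra $\fg$. We use the
following notation.
\begin{itemize}
\item $Z(g)$ and $Z(g,t)$ are centralizers in $G$.
\item An element $g$ is \emph{regular} if the identity component of
$Z(g)$ is a torus. This torus is $T_g$, and its Lie algebra is $\ft_g$.
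\item For an orthogonal transformation $a$ of a space $U$, the number
$J(a|U)$ is the positive square root of the determinant of $1-a$ on
$(1-a)U$.
\end{itemize}

Twistings and pushforward maps are as in~\cite{FHT1}, and a twisting may
include a locally constant degree. If $A\subset G$ is a closed subgroup
and $X$ is a closed $A$-manifold mapping equivariantly to $G$, we write
\[
K^A(X)=K_A^{\tau+TX+*}(X)\otimes\C .
\]
This is the $\Z/2$-graded twisted $K$-homology of $X$ with complex
coefficients, and it is covariant in $X$. When $\tau$ is primitive and
$X$ is a subgroup normalized by $A$, it is a ring.

A \emph{multiplicative twisting} of $G$ is a twisting $\cG$ of the
underlying space, with coherently associative isomorphisms
$\cG_g\otimes\cG_{g'}\approx\cG_{gg'}$. These are classified by a
generalized cohomology group $E^4(BG)$, assembled from $H^1(BG;\Z/2)$,
$H^2(BG;\Z/2)$ and $H^4(BG;\Z)$ \cite{Freed,FHTO}. The ungraded ones are
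the multiplicative gerbes, and are classified by
$H^4(BG;\Z)$~\cite{Wal}. The isomorphisms
\begin{equation}\label{eq:conj}
\cG_{ugu^{-1}}\otimes\cG_u\approx\cG_{ug}\approx\cG_u\otimes\cG_g
\approx\cG_g\otimes\cG_u
\end{equation}
identify $\cG_{ugu^{-1}}$ with $\cG_g$, and make $\cG$ into a primitive
twisting $\tau$ of $G\modmod G$. These are the \emph{transgressed}
twistings.

A class in $E^4(BG)$ determines an invariant symmetric form $\kappa$ on
$\fg$. For an ungraded class it is even on the lattice $\ker\exp$ of each
torus. We always assume that $\kappa$ is non-degenerate. Choose an
invariant orthogonal splitting $\fg=\fg_+\oplus\fg_-$ into positive and
negative parts. Volumes and spin groups refer to the metric $|\kappa|$
which is $\pm\kappa$ on $\fg_\pm$. The fixed space of any subgroup of $G$
inherits the splitting, so $\kappa$ is non-degenerate on it.

A real representation $U$ of $G$ has a class $h(U)\in E^4(BG)$, natural
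and additive in $U$. When $U$ is spin it is the ungraded class $p_1/2$,
with the sign that makes its form non-negative. The dual Coxeter twisting
$\check h$ is the transgression of $h=h(\fg)$. We call $\check h+k$ the
twisting \emph{at level $k$}.

\subsection{The additive theory}

We use the following results of~\cite[Theorems 2--4 and \S\S7, 13,
16]{FHT3}.

\begin{thm}[Freed--Hopkins--Teleman]\label{thm:FHT}
\leavevmode

\noindent{\rm i)} The group $K_G^{\tau+\fg+*}(G)$ is free abelian of
finite rank. It has a basis, distinguished up to signs, of classes pushed
forward from regular conjugacy classes.

\noindent{\rm ii)} At level $k$, the Dirac family construction $\Phi$
matches this basis with the irreducible admissible projective
representations of $L_fG\ltimes\Cl(L_f\fg^*)$, where $L_fG$ runs over the
twisted loop groups of $G$. When $\kappa$ is positive definite, these are
the tensor products of the spin module with the irreducible positive
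energy representations of $L_fG$ at level $k$.

\noindent{\rm iii)} Suppose that $G$ is connected and $k$ is positive
definite. Then $\Phi$ is $R(G)$-linear, for the action by holomorphic
induction. Explicitly, let $U$ be an irreducible representation of $G$
with highest weight in the level $k$ alcove, and let $M$, $M'$ be
irreducible. The coefficient of $\Phi(M')$ in $U\cdot\Phi(M)$ is the
dimension of the space of primary fields $U\otimes M\to\hat M'$.
\end{thm}

Here $\hat M'$ is the product of the energy eigenspaces of $M'$. A
primary field is a map, defined on vectors of finite energy, which
commutes with the Laurent polynomial loops in $G_\C$ and $\fg_\C$. These
act on $U$ by evaluation at a point. The basis in i) is recalled in
\S\ref{sec:basis}. The Dirac operators are built from the action of the
Lie algebra alone, so $\Phi$ commutes with external products, and with
restriction and induction along local isomorphisms of groups.

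\section{Computation of $\cV\otimes\C$}\label{sec:computation}

\subsection{A commutation rule}

\begin{lem}\label{lem:shear}
Let $A\subset H\subset Y$ be closed subgroups of $G$.

\noindent{\rm i)} The images of $K^H(Y)$ and $K^A(H)$ in $K^A(Y)$ commute
in the graded sense.

\noindent{\rm ii)} If $u\in Y$ centralizes $A$, then
$\delta\cdot x=(-1)^{|\delta||x|}u(x)\cdot\delta$ for $x\in K^A(Y)$ and
$\delta\in K^A(\{u\})$.
\end{lem}

\begin{proof}
The multiplication $H\times Y\to Y$ is the composite of
$(u,g)\mapsto(u,ugu^{-1})$, the exchange of factors, and the
multiplication $Y\times H\to Y$. By~\eqref{eq:conj} the same is true of
the isomorphisms of twistings covering these maps. If $x$ is
$H$-equivariant, the first map fixes every class $y\times x$. This
proves~i). The same argument, with $\{u\}$ in place of $H$, proves~ii).
\end{proof}

\subsection{Verlinde classes}\label{sec:verlinde-classes}

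Fix $t\in G$. Let $A$ be the closed subgroup it generates, and put
$Y=Z(t)$. For $g\in Y$ let $\ell_g$ be the fiber at $t$ of the
$R(A)$-module $K^A(\{g\})$. It is a graded line. These lines form a local
system $\ell$ on $Y$, with products
$\ell_g\otimes\ell_{g'}\approx\ell_{gg'}$. This is the flat line bundle
of~\cite[\S\S3--4]{FHTC}. Along a closed one-parameter subgroup
$\exp(s\pi)$, $0\le s\le1$, its holonomy is, up to a sign coming from the
grading, the value at $t$ of a character of $A$ with
derivative\footnote{This fixes the sign of $\kappa$. The opposite
convention replaces the operators compared in \S\ref{sec:fusion} by their
complex conjugates. That does no harm, since the conjugate of a character
of $\cV$ is a character.}
\begin{equation}\label{eq:holonomy}
2\pi i\,\kappa(\pi,\,\cdot\,).
\end{equation}

\begin{defin}
The element $t$ is a \emph{Verlinde element} if it is regular and $\ell$
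has trivial holonomy on $T_t$.
\end{defin}

Let $t$ be a Verlinde element. By~\eqref{eq:holonomy} the Lie algebra of
$A$ is orthogonal to $\ft_t$, which contains it. So $A$ is finite. Let
$\cR_t$ be the summand of $K^A(Y)$ on which $R(A)$ acts by evaluation at
$t$. By the localization theorem, pushforward identifies it with the
corresponding summand of $K^A(G)$. This gives a ring homomorphism
\[
\loc_t:K^G(G)\to\cR_t .
\]
The ring $\cR_t$ is graded by $\pi_0Y$ and filtered by skeleta.

\begin{lem}\label{lem:clifford}
The associated graded ring of $\cR_t$ is $H_*(Y;\ell)$. The summand of
$\cR_t$ belonging to $T_t$ is the complex Clifford algebra $\Cl$ on
$\ft_t$, with relations
\[
x^2=\eta_0\,\kappa(x,x)/2,
\]
where $\eta_0$ is a universal sign.
\end{lem}

\begin{proof}
The Atiyah--Hirzebruch spectral sequence is multiplicative. For $T_t$ its
$E^2$-term is the exterior algebra on $H_1(T_t;\C)$, so it collapses. The
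classes of points are invertible, so it also collapses for the other
components.

In particular the odd classes of filtration one on $T_t$ form a copy of
$\ft_t\otimes\C$, and they generate. It suffices to check the relation
when $x$ is the class of a sufficiently divisible homomorphism
$\T\to T_t$. Then $\cG$ pulls back to a multiplicative gerbe on $\T$, and
the $A$-equivariant twisting pulls back to zero. This multiplicative
gerbe is the trivial gerbe, with its product twisted by a line bundle of
degree $\pm\kappa(x,x)/2$ on $\T\times\T$~\cite{Gan,Wal}. The square of
the fundamental class of $\T$ is the index of that line bundle.
\end{proof}

Define $\cE_t$ to be the graded commutant of $\Cl$ in $\cR_t$. Since
$\Cl$ is a central simple superalgebra,
\[
\cR_t=\Cl\otimes\,\cE_t .
\]
The summand of $\cR_t$ belonging to a component of $Y$ has the dimension
of $\Cl$, and contains a unit. So $\cE_t$ is spanned by one homogeneous
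invertible element for each component. It is thus a graded twisted group
algebra of $\pi_0Y$, and in particular it is semisimple.

\subsection{The main computation}

We now prove Theorem~\ref{thm:A}. The finite dimensional module $K^G(G)$
is the sum of its completions at the semisimple classes of $G_\C$.
Represent such a class by $t=t_0\exp(i\xi)$, with $t_0\in G$ and $\xi$ in
the Lie algebra of $Z(t_0)$. Let $Y\subset G$ be the centralizer of $t$.
By the main theorem of~\cite[\S\S3--4]{FHTC}, the completion at $t$ is
the $Y$-equivariant $\tau$-twisted cohomology of $Y$, with coefficients
in $\ell$ tensored with an orientation line. The holonomy of $\ell$ is
given as before, by complexified characters.

This group vanishes if the non-equivariant twisted cohomology does, as
one sees by filtering $BY$ by skeleta. By translation, it is enough that
the latter vanish on the identity component $Y_0$. This happens if $\ell$
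is non-trivial on $Y_0$, since then $H^*(Y_0;\ell)=0$.
By~\eqref{eq:holonomy} this covers the case $\xi\ne0$. It also happens if
$Y_0$ is non-abelian, for then $\tau$ is non-zero on $\pi_3Y_0$, and is
one of a set of free generators of the exterior algebra $H^*(Y_0;\C)$.
Only Verlinde elements remain.

Let $t$ be a Verlinde element, and put $H=T_tA$. By the same theorem, the
completion of $K^G(G)$ at $t$ consists of the $\pi_0Y$-invariants in the
completion of $K^H(Y)$, and the latter is computed by $T_t$-equivariant
twisted cohomology. Consider the component $gT_t$, and let $\fs$ be the
fixed space of $g$ in $\ft_t$. The orbits of $T_t$ are the cosets of the
subtorus with Lie algebra $(1-g)\ft_t$, and the stabilizers have Lie
algebra $\fs$. So
\[
H^*_{T_t}(gT_t;\C)=\Lambda\fs^*_\C\otimes\operatorname{Sym}\fs^*_\C .
\]
Since $\tau$ is primitive, its class here is
$\kappa\in\fs^*\otimes\fs^*$. Multiplication by this class is a Koszul
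differential. The twisted cohomology is therefore one dimensional, and is
spanned by the class dual to an orbit.

The class of an orbit is non-zero in $H_*(Y;\ell)$, so the completion of
$K^H(Y)$ injects into $\cR_t$. Its image lies in $\cE_t$ by
Lemma~\ref{lem:shear}\,i), and equals $\cE_t$ by counting dimensions. By
Lemma~\ref{lem:shear}\,ii), the $\pi_0Y$-invariants are the elements
which also commute with the classes of points. These form the graded
center of $\cR_t$, which is that of $\cE_t$. Hence the maps $\loc_t$ give
an isomorphism
\[
K^G(G)\approx\prod_{[t]}\operatorname{Center}(\cE_t).
\]

An odd element of the graded center generates a nilpotent ideal, and so
is zero. The even part is reduced, since $\cE_t$ is semisimple. The
remaining assertions of Theorem~\ref{thm:A} follow because the integral
$K$-groups are torsion free. \qed

\section{The action of the modular group}\label{sec:modular}

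In this section we make the following assumption.

\begin{assumption}\label{ass:spin}
The adjoint representation is oriented and lifted to
$G\to\Spin(\fg)$, and $\tau$ is transgressed from $H^4(BG;\Z)$.
\end{assumption}

\subsection{A line bundle on the commuting pairs}\label{sec:line}

We regard $\cG$ as a $2$-group, a central extension of $G$ by $B\T$. A
commuting pair $(g,t)$ is a homomorphism $\Z^2\to G$. The isomorphism
classes of its lifts to $\cG$ form a torsor for $H^2(\Z^2;\T)=\T$.
Concretely, this is the torsor of isomorphisms
$\tilde t\tilde g\to\tilde g\tilde t$, for any lifts $\tilde g$ and
$\tilde t$. For fixed $g$ these torsors form the central extension of
$Z(g)$ defined by $\tau$. Let $L_{g,t}$ be the associated Hermitian line
in which the traces of twisted representations take their values. The
following properties are formal consequences of the definition
(compare~\cite{Breen}).

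\smallskip
\noindent(1) The bundle $L$ is equivariant for conjugation, and for
$SL_2(\Z)$ acting by precomposition.

\noindent(2) There are associative products in each variable. On an
abelian subgroup the two products commute with each other. The bundle
$L_{\cdot,t}$, with its product, is the bundle $\ell$.

\noindent(3) Inverting isomorphisms gives a pairing
$\langle\ ,\ \rangle:L_{g,t}\otimes L_{t,g}\to\C$ which exchanges the two
products. Write $c^\vee$ for the vector dual to $c$. Identity maps give
unit vectors $1_g\in L_{g,g}$, and $1_{gt}=1_g\,1_t\,c\,c^\vee$ for any
non-zero $c\in L_{g,t}$.

\noindent(4) A family of central extensions of a compact group, over an
interval, has a unique trivialization starting with the identity. This
gives parallel transport in $g$, compatible with the products. It is the
flat structure of $\ell$. Conjugation by a path in $Z(t)$ starting at $1$
is parallel transport. By~(3) there is also parallel transport in $t$.
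\smallskip

We let $SL_2(\Z)$ act on sections of $L$ through the generators
\[
(D_1f)(g,t)=f(g,gt),\qquad (D_2f)(g,t)=f(gt^{-1},t).
\]
The fibers are identified using the products and the vectors $1_g$,
$1_t$. The element $R=D_1D_2D_1$ is given by $(Rf)(g,t)=f(t^{-1},g)$. It
satisfies $RD_2=D_1R$ and $R^4=1$.

If $t$ fixes $x\in\fg$, let $\sigma(x,t)\in L_{e^x,t}$ be the transport
of $1\in L_{1,t}$ along the path $e^{sx}$. On an abelian subgroup it is
multiplicative in both variables. For $x,y$ in the Lie algebra of a torus,
\begin{equation}\label{eq:sigma}
\sigma(x,e^x)=e^{\pi i\kappa(x,x)}\,1_{e^x},\qquad
\langle\sigma(x,e^y),\sigma(y,e^x)\rangle=e^{2\pi i\kappa(x,y)} .
\end{equation}
Indeed, by~(3) the ratio $\sigma(x,e^x)/1_{e^x}$ is a continuous, even,
quadratic function, whose polarization is the pairing in the second
formula. So~\eqref{eq:sigma} holds for some symmetric form. Taking
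$e^x=1$ and comparing with~\eqref{eq:holonomy} shows that this form is
$\kappa$.

\subsection{The basis}\label{sec:basis}

Let $U$ be a Euclidean space, and regard $\Spin(U)$ as a subgroup of the
Clifford algebra with $x^2=\eta_0|x|^2/2$. If $\hat a$ lifts
$a\in SO(U)$, its leading term is a volume element of $(1-a)U$, of length
$J(a|U)$. So the lifts of $a$ correspond to the orientations of $(1-a)U$.
If this space has dimension $d$, then inverting $\hat a$ multiplies the
orientation by $(-1)^{d/2}$. The supertrace of $\hat a$ on the spinors of
$(1-a)U$ is $\iota^{d/2}J(a|U)$, where $\iota=\pm i$ is universal. All of
this reduces to the case of a plane rotation.

For regular $g$, the lift of $g$ to $\Spin(\fg)$ orients
$\ft_g^\perp=(1-g)\fg$, and hence $\ft_g$. These orientations are
invariant under conjugation, so $Z(g)$ acts on $\ft_g$ by rotations.
Write $\fs=\fs_{g,t}$ for the Lie algebra of $Z(g,t)$, and $o(\fs)$ for
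its orientation line. Since $\ft_g=\fs\oplus(1-t)\ft_g$, a lift
$\hat t\in\Spin(\ft_g)$ of $\Ad t$ is the same as an orientation
$o(\hat t)$ of $\fs$. Note that
$\dim\fs\equiv\dim\ft_g\equiv\dim\fg\pmod 2$.

\begin{defin}
A \emph{label} is a conjugacy class of pairs $b=(g,\psi)$. Here $g$ is
regular, and $\psi$ is an irreducible unitary projective representation
\[
\psi(t,\hat t)\in L_{g,t}\otimes\operatorname{End}(W),\qquad
t\in Z(g),\quad \hat t\in\Spin(\ft_g),
\]
which is odd in $\hat t$ and horizontal in $t$.
\end{defin}

By~(3), labels exist exactly at the Verlinde elements. The tensor product
of $W$ with the spinors of $\ft_g^\perp$ defines a twisted Clifford
module on the conjugacy class of $g$. Pushing it forward gives a class
$[b]\in\cV$. These classes are the basis of Theorem~\ref{thm:FHT}\,i). In
\cite{FHT3} the point $g$ is tied to the weight of $\psi$ by an affine
isomorphism with linear part $\kappa$, equivariant for the extended
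affine Weyl group. By~\eqref{eq:sigma} horizontality defines such an
isomorphism. Any two differ by an invariant central translation, which
changes the classes by a homotopy.

Let $\cH_1$ be the space of conjugation invariant sections $f$ of
$L\otimes o(\fs)$ which vanish unless $g$ is regular, and are horizontal
in $t$. No continuity in $g$ is required. A label defines an element of
$\cH_1$, supported over the conjugacy class of $g$, by
\[
f_b(g,t)=J(t|\ft_g)\,\tr\psi(t,\hat t)\otimes o(\hat t).
\]
By the orthogonality of projective characters of $\pi_0Z(g)$, the $f_b$
form an orthonormal basis of $\cH_1$ for the inner product
\[
(f,f')=\sum_{[g]}\frac1{|\pi_0Z(g)|}\sum_{[t]\in\pi_0Z(g)}
\frac{f(g,t)\overline{f'(g,t)}}{J(t|\ft_g)^2}.
\]
The element $g$, lifted by $1_g$ and by $1\in\Spin(\ft_g)$, is central in
the extension of $Z(g)$. So $D_1$ is diagonal and unitary in this basis.

Put $\cH_2=R\cH_1$ and $\cH_3=D_2\cH_1$. These spaces are defined like
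$\cH_1$, with the role of $g$ played by $t$ and by $gt^{-1}$
respectively. The operator $D_2$ preserves $\cH_2$, and
$D_1\cH_3=\cH_2$. We give $\cH_2$ the inner product which makes $R$
unitary.

\subsection{Fourier transforms}\label{sec:fourier}

Let $(g,t)$ be a commuting pair for which the identity component $S$ of
$Z(g,t)$ is a torus. We call $E=gS\times tS$ a \emph{sheet}. At each
point $(g',t')$ of $E$ the torus $S$ is maximal in $Z(g',t')$, because
its centralizer there is independent of the point. In particular a pair
with $g'$, $t'$ or $g't'^{-1}$ regular lies on exactly one sheet.

A unit vector $c\in L_{g,t}$ trivializes $L$ over the universal cover
$\fs\times\fs$ of $E$, by
\[
c(x,y)=e^{-\pi i\kappa(x,y)}\;c\;\sigma(x,t)\;\sigma(y,g)^\vee\;
\sigma(x,e^y)\in L_{ge^x,\,te^y}.
\]
By~\eqref{eq:sigma}, the section $e^{\pi i\kappa(x,y)}c(x,y)$ is
horizontal in $x$, and $e^{-\pi i\kappa(x,y)}c(x,y)$ is horizontal in
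$y$. The two parallel transports therefore combine into the connection
\begin{equation}\label{eq:connection}
d-\pi i\bigl(\kappa(dx,y)-\kappa(x,dy)\bigr).
\end{equation}
By~(3) and~\eqref{eq:sigma}, multiplication by $1_{ge^x}$ takes $c(x,y)$
to $c'(x,x+y)$, where $c'=c\,1_g$. So $D_1$ preserves the connections on
the sheets, and likewise so does $D_2$.

A sheet has three foliations, of types $1$, $2$ and $3$, along whose
leaves $g$, $t$ and $gt^{-1}$ respectively are constant. Leaves of
different types meet in one point. Let $Q_i$ be the space of sections of
$L\otimes o(\fs)$ on $E$ which are horizontal along the leaves of type
$i$. Here $\fs$ is the Lie algebra of $S$. Such a section is supported on
the finitely many leaves with trivial holonomy. For $i\ne j$ define
$B_{ji}:Q_i\to Q_j$ as follows. On a leaf of type $j$ with trivial
holonomy, $B_{ji}f$ is $\vol(S)^{-1}$ times the sum, over the points $p$
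of the leaf, of the horizontal section through $f(p)$.

\begin{lem}\label{lem:gauss}
We have $B_{12}B_{21}=1$ and $B_{12}B_{23}=\omega B_{13}$, where
\[
\omega=e^{-\pi i\sign(\kappa|\fs)/4}.
\]
\end{lem}

\begin{proof}
Let $\Pi\subset\fs$ be the kernel of $\exp$, let $\Pi^*$ be its dual
under $\kappa$, and put $F=\Pi^*/\Pi$. The order of $F$ is $\vol(S)^2$.
Since $\kappa$ is even on $\Pi$, the connection~\eqref{eq:connection} has
trivial holonomy around the triangles with vertices $(0,0)$, $(\pi,0)$
and $(\pi,\pi)$, for $\pi\in\Pi$. So if two of the leaves through a point
have trivial holonomy, so has the third.

Take such a point as the origin. The leaves of types $1$ and $2$ with
trivial holonomy are then those with $x\in F$ and $y\in F$. The operator
$B_{21}$ is the finite Fourier transform with kernel
$|F|^{-1/2}e^{2\pi i\kappa(x,y)}$, and $B_{12}$ is its adjoint. This
gives the first formula.

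For the second, take $f$ supported on one leaf of type $3$, and compare
the two sides on a leaf of type $1$ with trivial holonomy. Put the origin
where the two leaves meet. Transport along the path
$(0,0)\to(v,v)\to(0,v)\to(0,0)$ is multiplication by
$e^{-\pi i\kappa(v,v)}$. So the ratio of the two sides is
\[
|F|^{-1/2}\sum_{v\in F}e^{-\pi i\kappa(v,v)},
\]
which is $\omega$ by Milgram's formula~\cite[Appendix~4]{MH}.
\end{proof}

\begin{lem}\label{lem:glue}
There are unique maps $\cF_{ji}:\cH_i\to\cH_j$ which restrict to $B_{ji}$
on every sheet.
\end{lem}

\begin{proof}
Using $SL_2(\Z)$ we may take $(i,j)=(1,2)$. Let $f\in\cH_1$. A pair with
$t$ regular lies on just one sheet, and this defines $\cF_{21}f$. The
result is conjugation invariant, and horizontal along $gS$. The
$T_t$-conjugates of $gS$ sweep out $gT_t$, and conjugation by $T_t$ is
parallel transport. So $\cF_{21}f\in\cH_2$.

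It remains to show that $B_{21}f$ vanishes on a leaf $gS\times\{t\}$ for
which $t$ is not regular. We claim that $Z(gs,t)$ has non-abelian
identity component for some $s\in S$. Let $\mathfrak y$ be the Lie
algebra of $Z(t)$. If $S$ acted trivially on $\mathfrak y$, the fixed
algebra of $g$ in $\mathfrak y$ would be $\fs$, and would be central.
Then $g$ would fix no non-zero vector in the non-zero semisimple algebra
$[\mathfrak y,\mathfrak y]$, which is impossible~\cite{BM}. So $g$ and
$S$ have a common eigenvector in $\mathfrak y_\C$ with non-zero
$S$-weight. Choosing $s$ so that $gs$ fixes it proves the claim.

There is therefore a homomorphism $SU(2)\to Z(gs,t)$, and an element
$w\in SU(2)$ which normalizes $S$ and acts on $\fs$ by a reflection. It
preserves the sheet and fixes the point $(gs,t)$. It acts trivially on
$L_{gs,t}$, because $SU(2)$ has no non-trivial characters, and it acts by
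$-1$ on $o(\fs)$. The $w$-invariant section $B_{21}f$ thus vanishes at
this point, and hence on the whole leaf.
\end{proof}

By uniqueness, $SL_2(\Z)$ permutes these transforms as it permutes the
foliations. We regard $\omega$ as a function of $(g,t)$, and hence as an
operator commuting with all the others. Lemma~\ref{lem:gauss} gives
$\cF_{12}\cF_{21}=1$ and $\cF_{12}\cF_{23}=\omega\cF_{13}$. Define
operators on $\cH_1$ by
\[
\sT=D_1^{-1},\qquad \sT'=\cF_{12}D_2^{-1}\cF_{21},\qquad
\sS=\omega R\,\cF_{21}.
\]

\begin{prop}\label{prop:modular}
These operators are unitary, and satisfy
\[
\sS\sT'=\sT\sS,\qquad \sS^{-1}=\sT\sT'\sT,\qquad
(\sS\sT)^3=\sS^2,\qquad \sS^4=(-1)^{\dim G}.
\]
With $d=\dim\ft_t-\dim\fs$, the matrix of $\sS$ is
\begin{equation}\label{eq:S}
\sS_{mb}=\sum_{[g,t]}(-1)^{d/2}\,\omega\,
\frac{\langle f_b(g,t),f_m(t,g)\rangle}{\vol Z(g,t)} .
\end{equation}
\end{prop}

\begin{proof}
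The first relation follows from $RD_2=D_1R$. For the second,
\[
\sT'^{-1}=\cF_{12}D_2\cF_{21}=\cF_{12}\cF_{23}D_2=\omega\cF_{13}D_2,
\]
and so
\[
(\sT\sT'\sT)^{-1}=\omega D_1\cF_{13}D_2D_1=\omega\cF_{12}R
=\omega R\cF_{21}.
\]
These two relations imply $\sT\sT'\sT=\sT'\sT\sT'$, and hence the third.
The fourth follows from $\sS^2=\omega^2R^2$.

Let $t$ be regular, let $g\in Z(t)$, and let $O$ be the orbit of $g$
under conjugation by $T_t$. The orthogonal decomposition
$\ft_t=\fs\oplus(1-g)\ft_t$ gives
\begin{equation}\label{eq:volumes}
\frac{|O\cap gS|}{\vol S}=\frac{\vol O}{\vol T_t},\qquad
\sum_{O'}\vol O'=J(g|\ft_t)^2\,\frac{\vol Z(t)}{\vol Z(g,t)},
\end{equation}
where $O'$ runs over the orbits in the $Z(t)$-conjugacy class of $g$.
Substituting in the definitions, we find for $f\in\cH_1$ and
$f'\in\cH_2$ that
\[
(\cF_{21}f,f')=\sum_{[g,t]}
\frac{f(g,t)\overline{f'(g,t)}}{\vol Z(g,t)}.
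\]
By symmetry this is also $(f,\cF_{12}f')$. So $\cF_{21}$ is unitary. To
obtain~\eqref{eq:S}, take $f'=R^{-1}f_m$. Then $f'(g,t)=f_m(t,g^{-1})$,
whose complex conjugate is $(-1)^{d/2}f_m(t,g)$.
\end{proof}

\begin{rem}\label{rem:connected}
Suppose that $G$ is connected. By~\eqref{eq:sigma} the Verlinde elements
are the regular $g=e^\xi$ for which $\kappa(\xi,\cdot)$ is a weight. The
horizontal character of $T_g$ is
$e^y\mapsto e^{-2\pi i\kappa(\xi,y)}\sigma(\xi,e^y)$, and so
\[
\sT f_b=e^{\pi i\kappa(\xi,\xi)}f_b .
\]
If moreover $G$ is semisimple and the level is zero, then the only
Verlinde class is that of $\exp(\kappa^{-1}\rho)$. In that case $\sT$ is
a scalar, and by Proposition~\ref{prop:modular} so are $\sT'$ and $\sS$.
\end{rem}

\subsection{The characters of $\cV$}

Let $t$ be a Verlinde element. We embed $\Spin(\ft_t)$ in the algebra
$\Cl$ of Lemma~\ref{lem:clifford} by multiplying the generators which lie
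in $\fg_-$ by $i$. For $g\in Z(t)$, a non-zero $l\in L_{g,t}=\ell_g$ is
the class of a point in $\cR_t$. By Lemma~\ref{lem:shear}\,ii),
conjugation by $l$ acts on $\Cl$ as $\Ad g$. So $\cE_t$ is spanned by the
elements $\hat g^{-1}l$, and these multiply as the pairs $(\hat g,l)$ do.
By property~(3), the irreducible representations of $\cE_t$ are
\[
\hat g^{-1}l\mapsto\langle l,\chi(g,\hat g)\rangle,
\]
one for each label $m=(t,\chi)$. Let $\varphi_m(x)$ be the scalar by
which $\loc_t(x)$ acts in this representation. By Theorem~\ref{thm:A} the
$\varphi_m$ are all the characters of $\cV$.

\begin{prop}\label{prop:characters}
There are non-zero numbers $C_m$, and fourth roots of unity $c_b$
depending only on $\dim\ft_g$, such that
\[
\varphi_m([b])=C_m\,\sS_{mb}\,c_b .
\]
\end{prop}

\begin{proof}
On each component of $Z(t)$ the algebra $\cE_t$ is one dimensional, so an
element of it is determined by its leading term in ordinary homology. Let
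$g\in Z(t)$, and let $O$ be its $T_t$-orbit. The tangent space of $O$ is
$(1-g)\ft_t$, which is oriented by $\hat g$. Write $d$ for its dimension,
and $d_-$ for the dimension of its negative part. By \S\ref{sec:basis}
the leading term of $\hat g^{-1}l$ is
\begin{equation}\label{eq:lead1}
\eta^{d/2}\,i^{d_-}\,\frac{J(g|\ft_t)}{\vol O}\;[O]\otimes l .
\end{equation}
Here $\eta=\pm1$ is universal. It collects the signs due to inversion and
to the conventions for fundamental classes. Each of these is
multiplicative on sums of even dimensional spaces, and so is a power of
its value on a plane.

Now let $X$ be the conjugacy class underlying $b$. The fixed set of $t$
in $X$ is a finite union of orbits $O$. At a point $g$ of one of them,
\[
\fg=\fs\oplus(1-t)\ft_g\oplus(1-g)\ft_t\oplus\nu ,
\]
where $\nu$ is the normal space to $O$ in $X$. Choose an orientation of
$\fs$, and hence lifts $\hat t\in\Spin(\ft_g)$ and
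$\hat g\in\Spin(\ft_t)$. The first of these, together with the lift of
$t$ to $\Spin(\fg)$, determines a lift of $t$ to $\Spin(\ft_g^\perp)$.
This orients $\nu$, and hence $O$. Since $(1-t)\fg=(1-t)\ft_g\oplus\nu$,
the orientation of $O$ is the one given by $\hat g$. At the point $g$,
the Euler class of $\nu$ has value
\[
\iota^{\dim\nu/2}\,J(t|\fg)/J(t|\ft_g)
\]
at $t$. By the localization formula, the leading terms of $\loc_t[b]$ are
therefore
\begin{equation}\label{eq:lead2}
\frac1{J(t|\fg)}\sum_O\iota^{-\dim\nu/2}\;[O]\otimes f_b(g,t).
\end{equation}

Compare~\eqref{eq:lead1} with~\eqref{eq:lead2}, take the trace in $\chi$,
and use~\eqref{eq:volumes}. Up to a non-zero factor depending only on
$m$, we find
\[
\varphi_m([b])=\sum_{[g,t]}\iota^{-\dim\nu/2}\,\eta^{d/2}\,i^{-d_-}\,
\frac{\langle f_b(g,t),f_m(t,g)\rangle}{\vol Z(g,t)} .
\]
Write $n$, $n_g$, $n_t$ and $r$ for the dimensions of $\fg$, $\ft_g$,
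$\ft_t$ and $\fs$, and $r_-$ for that of $\fs\cap\fg_-$. Then
\[
\dim\nu=n-n_g-n_t+r,\qquad d=n_t-r,\qquad
\omega=e^{-\pi ir/4}\,i^{r_-},
\]
and $d_-+r_-$ depends only on $t$. So, up to factors $C_m$ and $c_b$ of
the required kind, our sum is~\eqref{eq:S} with each term multiplied by
\[
\epsilon^{(n-r)/2},\qquad \epsilon=i\,\iota\,\eta=\pm1 .
\]

The sign $\epsilon$ is the same for all groups and levels, so one example
determines it. Take $G=PSU(3)$ at level zero. There is one Verlinde
class, with $\pi_0Z(g)=\Z/3$, and so there are three labels. We have
$r=2$ on the identity component of $Z(g)$, and $r=0$ on the other two. By
Remark~\ref{rem:connected} the operator $\sS$ is a scalar. If $\epsilon$
were $-1$, the characters would thus be proportional to the rows of the
operator $(-1)^{r/2}$. In the basis $f_b$ these are proportional to
$(1,-2,-2)$ and its permutations.

The flat line bundles associated with $SU(3)\to PSU(3)$ permute the three
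classes $[b]$ transitively, and fix the unit. So the unit is an integer
multiple $a\sum[b]$. A character would then take the value $-1/(3a)$ on a
basis element. This is impossible, since $\cV$ is finite over $\Z$. Hence
$\epsilon=1$.
\end{proof}

Identify $\cV\otimes\C$ with $\cH_1$ by $[b]\mapsto c_bf_b$.
Propositions~\ref{prop:modular} and~\ref{prop:characters} then prove
Theorem~\ref{thm:B} when $\fg$ is spin.

\section{General compact groups}\label{sec:general}

We remove Assumption~\ref{ass:spin} by adjoining factors at level zero.
These change the adjoint representation, but not the basis.

Let $Q$ be a compact group with semisimple Lie algebra, taken at level
zero. Let $p:G^\sharp\to G\times Q$ be a local isomorphism, for which
$G^\sharp\to G$ is onto with connected and simply connected kernel $K$.
Give $G^\sharp$ the level pulled back from $G$. Since $h$ is additive,
the multiplicative twisting of $G^\sharp$ is pulled back along $p$. Let
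$e\in\cV(Q)$ be a sum of classes of one dimensional representations, one
for each twisted loop group of $Q$.

\begin{lem}\label{lem:P}
The map $P(x)=p^*(x\times e)$ is an $R(G)$-linear isomorphism
$\cV(G)\to\cV(G^\sharp)$ which preserves the distinguished bases.
\end{lem}

\begin{proof}
The groups $G$ and $G^\sharp$ have the same components, and
$L_fG^\sharp\to L_fG$ is onto with connected kernel $L_fK$. At level zero
the only irreducible positive energy representation of $L_fK$ is the
trivial one. So the irreducible representations in
Theorem~\ref{thm:FHT}\,ii) for $G^\sharp$ are obtained, each exactly
once, by tensoring those for $G$ with the representation underlying $e$
and restricting along $p$.
\end{proof}

\subsection{Orientable adjoint representation}\label{sec:orientable}

Suppose that $G$ preserves the orientation of $\fg$. Let $\hat G\to G$ be
the double cover pulled back from $\Spin(\fg)$, and put
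\[
Q=SO(3),\qquad G^\sharp=(\hat G\times SU(2))/\{\pm1\}.
\]
Then $G^\sharp$ satisfies Assumption~\ref{ass:spin}. Let $\delta$ denote
the flat line bundle of any one of the double covers in sight. It acts on
Verlinde rings by ring automorphisms.

The ring $\cV(Q)$ has basis $e=e_+$ and $e_-=\delta e_+$, corresponding
to the two characters of $\pi_0LQ$. Choose the sign of $e_+$ so that it
pulls back to the unit of $\cV(SU(2))=\Z$. Pushing this unit forward
shows that $e_++e_-=1$.

\begin{prop}\label{prop:orientable}
The map $P$ is a ring isomorphism. So Theorem~\ref{thm:B} holds for $G$.
\end{prop}

\begin{proof}
Since $p$ is a double cover, base change gives
$p^*a\cdot p^*b=p^*(a\cdot(b+\delta b))$. So
\[
P(x)P(y)=p^*\bigl(xy\times e_+^2+x(\delta y)\times e_+e_-\bigr).
\]
The element $e_+e_-$ is fixed by $\delta$, and so is an integer $j$. Thus
$e_+^2=e_+-j$, and it suffices to show that $j=0$.

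Take $G=SO(3)$ at level zero, so that $G^\sharp=SO(4)$. By
Remark~\ref{rem:connected} its operator $\sS$ is a scalar, so the product
of two distinct basis elements is zero. Since $p^*$ is unchanged by
applying $\delta$ to both factors,
\[
p^*(e_+\times1)=p^*(1\times e_+)=P(1),\qquad p^*(1\times1)=2P(1).
\]
The formula above now gives $0=P(e_+)P(e_-)=2j(1-2j)P(1)$. Hence $j=0$.
\end{proof}

\subsection{The general case}

Let $w:G\to\Z/2$ be the orientation character of $\fg$. Let
$Q=SU(3)\rtimes\Z/2$, where $\Z/2$ acts by complex conjugation. This
reverses the orientation of $\mathfrak{su}(3)$. So
$G^\sharp=G\times_{\Z/2}Q$ has orientable adjoint representation, and
Theorem~\ref{thm:B} holds for it.

Write $R(\Z/2)=\Z[s]/(s^2-1)$. Both twisted loop groups of $Q$ have
component group $\Z/2$. So $\cV(Q)$ is free over $R(\Z/2)$, on the unit
and a class $e_1$ supported on the other component. Take $e=1+e_1$, and
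put $u=e_1^2\in R(\Z/2)$. If $x,x'\in\cV(G)$ are supported where $w$
takes the values $\alpha,\alpha'\in\{0,1\}$, then
\begin{equation}\label{eq:u}
P(x)P(x')=u^{\alpha\alpha'}P(xx').
\end{equation}

We claim that $u=\pm1$ or $u=\pm s$. To see this take $G=Q$ at level
zero. Multiplication by $P(e_1)$ is diagonalized by the unitary matrix
$\sS$, and so is normal. On each eigenspace of $s$ it has the matrix
$\left(\begin{smallmatrix}0&u^2\\1&0\end{smallmatrix}\right)$ in an
orthonormal basis. So both values of $u$ are $\pm1$, as claimed.

It remains to see that Theorem~\ref{thm:B} survives the change of
product~\eqref{eq:u}. Conjugating $\sS$ and $\sT$ by a diagonal unitary
matrix multiplies the columns of $\sS$ by arbitrary phases, and otherwise
only rescales its rows. This disposes of the sign of $u$, which is
removed by the rescaling $x\mapsto i^\alpha x$.

Suppose then that $u=s$. Apply \S\ref{sec:orientable} to $G^\sharp$, and
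so identify $\cV(G)\otimes\C$ with the space $\cH_1$ of the resulting
group. On it we have the operators $\alpha=w(g)$ and $\beta=w(t)$, with
values in $\{0,1\}$, and $s$ acts as $(-1)^\beta$. The operator
$i^{-\alpha\beta}$ is an isomorphism between the two products. Replace
$\sT$ and $\sT'$ by
\[
e^{-\pi i\alpha/4}\,\sT\qquad\text{and}\qquad e^{-\pi i\beta/4}\,\sT'.
\]
Of the three values $w(g)$, $w(t)$ and $w(gt)$, either none or two are
non-zero. So both $\sT\sT'\sT$ and $\sT'\sT\sT'$ are divided by the
$SL_2(\Z)$-invariant function $i^{\alpha+\beta-\alpha\beta}$. The
relations of Proposition~\ref{prop:modular} therefore persist, with $\sS$
replaced by $\sS\,i^{\beta}\,i^{-\alpha\beta}\,i^{\alpha}$. The factor
$i^\beta$ rescales the rows, and $i^\alpha$ rescales the columns. The
rows of $\sS\,i^{-\alpha\beta}$ are multiples of the characters of
$\cV(G)$. This completes the proof of Theorem~\ref{thm:B}. \qed

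\section{The fusion product}\label{sec:fusion}

Now let $G$ be connected, and let $k$ be positive definite. We will see
that the identity $\sS^{-1}=\sT\sT'\sT$ recovers each of the two products
from the $R(G)$-module structure and the basis.

\subsection{The chiral WZW model}

Choose a finite cover $G^1\to G$, with kernel $D$, by the product of a
simply connected group and a torus. Let $T\subset G$ be a maximal torus,
and let $\Pi^1\subset\Pi\subset\ft$ be the kernels of the two exponential
maps. We recall some standard facts.

The positive energy representations of $LG^1$ at level $k$ are the
modules over the tensor product $V^1$ of a simple affine vertex operator
algebra and a lattice algebra. Those of $LT$ are the modules over the
lattice algebra $V_\Pi$~\cite{PS,FZ,Dong,Gan}. The algebra $V=V_{G,k}$ is
the simple current extension of $V^1$ by $D=\Pi/\Pi^1$, and is generated
by $V^1$ and $V_\Pi$~\cite{Li,Hen}. Its modules form a modular tensor
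category~\cite{Huang}. A $V^1$-module $X$ on which $D$ acts trivially
induces a $V$-module $\Ind X$. Induction is a tensor functor. The product
$\Ind X\boxtimes M$, with its monodromy, restricts to the product of $X$
and $M$ over $V^1$~\cite{CKM}.

We include the passage from $V$-modules to representations of $LG$, since
we need to know its effect on primary fields. For $\pi\in\Pi$, write the
lattice vertex operator in the usual form
$E^-(x)E^+(x)\,e_\pi\,x^{\pi(0)}$.

\begin{lem}\label{lem:epi}
Let $\mathcal Y$ be an intertwining operator among $V$-modules, and let
$v$ be a vector of weight $\mu$ which is killed by the positive modes of
$L\ft$. Then
\[
e_\pi\,\mathcal Y(v,y)\,e_\pi^{-1}=(-y)^{-\mu(\pi)}\,\mathcal Y(v,y).
\]
The same holds for $V^1$-modules when $\pi\in\Pi^1$.
\end{lem}

\begin{proof}
Put $a=\mu(\pi)$. By the Heisenberg commutation relations, the products
of the lattice vertex operator and $\mathcal Y(v,y)$ in the two orders
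are the two expansions of
\[
(x-y)^aE^-e_\pi\,\mathcal Y(v,y)\,E^+x^{\pi(0)}\quad\text{and}\quad
(x-y)^a(-y)^{-a}E^-\mathcal Y(v,y)\,e_\pi E^+x^{\pi(0)}.
\]
By locality they agree after multiplication by a power of $x-y$. The
normally ordered factors have matrix coefficients which are Laurent
polynomials in $x$, so that power can be cancelled.
\end{proof}

\begin{lem}\label{lem:dictionary}
The $V$-modules are the positive energy representations of $LG$ at level
$k$, with $e_\pi$ lifting the loop $y\mapsto(-y)^{-\pi}$. The functor
$\Ind$ is induction from $LG^1/D$.
\end{lem}

\begin{proof}
A $V$-module carries actions of the level $k$ extensions of $LG^1$ and
$LT$. Lemma~\ref{lem:epi}, applied to root vectors, shows that the second
normalizes the first by conjugation of loops. For $\pi\in\Pi^1$, the
operator $e_\pi$ and a lift of the same loop in $LG^1$ therefore differ
by a scalar on each irreducible $V^1$-module $X$. The lemma, applied to a
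primary field from $V^1$ to $X$, shows that this scalar does not depend
on $X$.

The two actions thus combine into an action of a central extension of
$LG$, glued from those of $LG^1$ and $LT$. The gluing is unique up to a
character of $\Pi^1$, and such a character extends to $\Pi$. So this is
the level $k$ extension.

The resulting functor is fully faithful, since $V^1$ and $V_\Pi$ generate
$V$. The module $\Ind X$ is the direct sum of the translates $e_\pi X$
for $\pi\in\Pi/\Pi^1$, and so is the induced representation. Every
irreducible representation of $LG$ is a summand of an induced one. The
functor is therefore an equivalence.
\end{proof}

Let $U$ be an irreducible representation of $G$ with highest weight in
the level $k$ alcove. Write $X_U$ for the irreducible $V^1$-module which
contains $U$ as a space of primary vectors. We normalize $\Phi$ using the
splitting of the central extension over the constant loops, and choose
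its sign as follows. For $G^1$ the ring $R(G^1)$ generates, and $\Phi$ is
a ring isomorphism with $\Phi(X_U)=U\cdot1$ \cite{FHT1,FHT2,FHT3}.
Induction corresponds to pushforward along $G^1\to G$, which is an
$R(G)$-linear ring homomorphism. In particular $\Phi(V)=1$.

\begin{lem}\label{lem:linear}
For every $V$-module $M$ we have $\Phi(\Ind X_U\boxtimes M)=U\cdot\Phi(M)$.
\end{lem}

\begin{proof}
By the remarks just made, this holds when $M$ is induced. Let $M$ and
$M'$ be irreducible. An intertwining operator from $\Ind X_U$ and $M$ to
$M'$ is determined by its restriction to $U$, which generates $\Ind X_U$.
This restriction commutes with the Laurent polynomial loop algebra, and
by Lemma~\ref{lem:epi} with $\Pi$. So it is a primary field for $LG$.

By Theorem~\ref{thm:FHT}\,iii), the difference
$U\cdot\Phi(M)-\Phi(\Ind X_U\boxtimes M)$ therefore has non-negative
coefficients. It is additive in $M$, and vanishes on an induced module
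containing $M$. So it vanishes on $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

For a weight $\lambda$ of $G$ in the level $k$ alcove, put
\[
g_\lambda=\exp\kappa^{-1}(\lambda+\rho),\qquad
\theta_\lambda=\exp\pi i\bigl(|\lambda+\rho|^2-|\rho|^2\bigr),
\]
with the norm defined by $\kappa^{-1}$. For $\pi\in\Pi$ we have
\[
\kappa(\pi,\pi)\equiv\sum_{\alpha>0}\alpha(\pi)^2\equiv2\rho(\pi)\pmod2,
\]
the sum being over the positive roots. It follows that
$\theta_\lambda=\theta_\mu$ whenever $g_\lambda$ is conjugate to
$g_\mu^{\pm1}$.

Choose $\Gamma\in R(G)\otimes\C$ with value $\theta_\lambda$ at each
$g_\lambda^{\pm1}$. By the Weyl character formula, it can be taken to be
a combination of irreducibles with highest weights in the alcove. By
Lemma~\ref{lem:linear} it acts by the same matrix in the fusion ring and
in $\cV\otimes\C$. Let $\Theta$ be the diagonal matrix which multiplies
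an irreducible representation containing the highest weight $\lambda$ by
$\theta_\lambda$. We claim that for each of the two products, the rows of
$(\Theta\Gamma\Theta)^{-1}$ are non-zero multiples of the characters.

For the Pontryagin product, identify $\cV(G)$ with $\cV(G^\sharp)$ by
Proposition~\ref{prop:orientable}. The Verlinde classes of $G^\sharp$ lie
over the $g_\lambda$, with constant component in $SO(3)$. By
Remark~\ref{rem:connected}, the operator $\sT$ is a constant multiple of
$\Theta$. Since $\sS$ diagonalizes the product, $\sT'=\sS^{-1}\sT\sS$ is
the same multiple of $\Gamma$. So $(\Theta\Gamma\Theta)^{-1}$ is a
multiple of $\sS$.

For the fusion product, $\Theta$ is the twist of the modular category.
Let $\Sigma$ be its $S$-matrix. The rows of $\Sigma$ are multiples of the
characters, $(\Sigma\Theta)^3$ is a multiple of $\Sigma^2$, and
$\Sigma^2$ is an involution commuting with $\Theta$. The character
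attached to a module containing the highest weight $\mu$ is given by
monodromy with that module. Its value on $\Ind X_U$ can therefore be
computed over $V^1$, and is $\tr_U(g_\mu^{\pm1})$ by the Kac--Peterson
formula. Hence $\Gamma=\Sigma^{-1}\Theta\Sigma$, and
\[
\Theta\Gamma\Theta=\Sigma^{-2}\,\Theta\Sigma\Theta\Sigma\Theta
\]
is a multiple of $\Sigma^{-1}$. This proves the claim.

The two products have the same unit, so they have the same characters.
These characters separate elements, and so the products are equal. \qed

\end{document}
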